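\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}
\title[Eigenvalues and concentration]{\bf Eigenvalue comparison and concentration on Bakry-Emery manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A lower bound for the first eigenvalue in terms of concentration}

A smooth function $f$ on a Riemannian manifold $(M,g)$ determines the drift Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla(\cdot)\rangle$. We work under the Bakry-Emery condition
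\begin{equation}\label{be}
{\rm Rc}_{ij}+f_{ij}\ge a\,g_{ij}.
\end{equation}
Throughout, $\Omega$ is compact, connected and of dimension at least two. It is either a closed manifold, or a domain with smooth convex boundary and geodesically convex interior. We write $\mu$ for the probability measure on $\Omega$ proportional to $\E^{-f}dVol$, and $\tilde\lambda_1$ for the first non-zero Neumann eigenvalue of $\Delta_f$. Andrews and Ni \cite{AN} showed that $\tilde\lambda_1$ is at least the eigenvalue of a one-dimensional model whose length is the diameter $D$ of $\Omega$. In this paper we prove that for $a\ge0$ the same sharp comparison holds with $D$ replaced by a quantity which measures concentration, and which can be arbitrarily small compared with $D$.

The diameter estimate extends those of Payne-Weinberger \cite{PW}, Li-Yau \cite{LY} and Zhong-Yang \cite{ZY}; see also \cite{Kr,CW,BQ}. For convex Euclidean domains it has been refined by remainder terms \cite{ABF,WX}. In high dimensions, however, the diameter is often determined by sets of negligible measure. E.~Milman \cite{M1,M2} showed that for $a=0$ the concentration of Lipschitz functions controls $\tilde\lambda_1$ up to a universal factor. As Funano \cite{F} points out, this is a dimension-free form of the Li-Yau estimate. Because of the factor it does not contain the Zhong-Yang estimate. Our theorem contains it, together with its extension to $a>0$.

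For $0<\kappa\le\frac12$ we define
\[
D_\kappa(\Omega)=\sup\frac1\kappa\left(\int_A\phi\,d\mu-\int_B\phi\,d\mu\right),
\]
the supremum being over $1$-Lipschitz functions $\phi$ and sets with $\mu(A)=\mu(B)=\kappa$. This is the largest $L^1$-Wasserstein distance between two sets of measure $\kappa$, an averaged version of Gromov's observable diameter \cite{G}. Clearly $D_\kappa(\Omega)\le D$. The model is the probability measure $\nu_L$ on $[-\frac L2,\frac L2]$ with density proportional to $\rho(s)=\E^{-as^2/2}$. As in \cite{AN}, $\bar\lambda_{a,L}$ denotes the first non-zero Neumann eigenvalue of $\frac{d^2}{ds^2}-as\frac d{ds}$ on this interval.

\begin{theorem}\label{main}
Let $a\ge0$ and $L>0$. There is $\kappa_0>0$, depending only on $aL^2$ and not on the dimension, with the following property. If $\Omega$ satisfies \eqref{be} and $D_\kappa(\Omega)\le D_\kappa(\nu_L)$ for some $\kappa\le\kappa_0$, then $\tilde\lambda_1\ge\bar\lambda_{a,L}$. In particular, when $a=0$,
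\begin{equation}\label{zy}
\tilde\lambda_1\ge\frac{\pi^2(1-\kappa)^2}{D_\kappa(\Omega)^2}
\end{equation}
for all $\kappa$ below an absolute constant.
\end{theorem}

Since $D_\kappa(\nu_L)\to L$ as $\kappa\to0$, any $L>D$ is admissible, and we recover the theorem of \cite{AN} for $a\ge0$. Section \ref{sec:sharp} shows that the bound is sharp and that there is no such result for $a<0$. In section \ref{sec:explicit} we find that \eqref{zy} fails for $\kappa\ge\frac1{16}$, and we determine the sharp constant in that range as well.

The proof uses Klartag's needle decomposition. The hypothesis controls only the average length of the needles, while the eigenvalue sees an average weighted by the amplitude of the eigenfunction. The main task is to show that this amplitude is nearly constant. A similar issue arises in the work of Cavalletti, Mondino and Semola on Obata's theorem \cite{CMS}. Here we need an estimate which is linear in the deficit and independent of the dimension. We obtain it from the Bochner formula, using a variant of the classical quantity $|\nabla u|^2+\lambda u^2$.

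Let $\cP$ be the set of probability measures $\nu=\E^{-V}ds$ on bounded intervals for which $V-\frac a2s^2$ is convex, and let $\lambda(\nu)$ be the first non-zero Neumann eigenvalue of $\nu$. Let $Q$ be the inverse of the distribution function, and put
\[
h=Q',\qquad I=1/h,\qquad \bar v=\min(v,1-v),\qquad \omega=\min(\bar v/\kappa,1).
\]
Then $I''\le-a/I$, so $I$ is concave. Consequently $vh(v)$ is nondecreasing and $(1-v)h(v)$ is nonincreasing. If $\nu(A)=\nu(B)=\kappa$, the masses of $A$ and $B$ to the right of $Q(v)$ differ by at most $\kappa\omega(v)$, with equality for the two tails. Hence
\begin{equation}\label{D1}
D_\kappa(\nu)=\int_0^1\omega h\,dv .
\end{equation}
Set $P_b(s)=2b+\kappa^{-1}(|s|-b)_+$. For a bounded random variable $s$, the difference between the means over its upper and lower $\kappa$-tails is the minimum of the expectation of $P_b(s-s_0)$ over $s_0$ and $b\ge0$. The minimum is attained when $s_0\pm b$ are the two quantiles.

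We use the needle decomposition in the following form \cite[Theorems 1.2, 1.5 and Lemma 2.4]{K}. Let $F$ be bounded, non-zero almost everywhere, and of mean zero. Then there are a $1$-Lipschitz function $s$ and a disintegration $\mu=\int\mu_\alpha\,dq(\alpha)$ into probability measures on disjoint minimizing geodesics, with $\int F\,d\mu_\alpha=0$. On each geodesic $s$ is an arc length parameter and $\nabla s$ is the unit tangent. In this parameter $\mu_\alpha\in\cP$, with $V$ smooth. After adding a constant to $s$, the preceding paragraph gives $b\ge0$ such that
\begin{equation}\label{avg}
\int D_\kappa(\mu_\alpha)\,dq\le\int P_b(s)\,d\mu\le D_\kappa(\Omega).
\end{equation}
We will also use Lemmas \ref{small} and \ref{compact}, whose proofs do not depend on the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By scaling we may fix $a$ and $L$. Write $\Lambda(\ell)=\bar\lambda_{a,\ell}$ and $W(\ell)=D_\kappa(\nu_\ell)$, and let $Q_\ell$ and $h_\ell$ belong to $\nu_\ell$. The function $\Lambda$ is smooth with $\Lambda'<0$ (see section \ref{sec:ode}). Both $W(\ell)=\ell-\int(1-\omega)h_\ell\,dv$ and $2Q_\ell(1-\kappa)$ equal $\ell+O(\kappa)$ in $C^2$ near $\ell=L$. For $a=0$ we have $W(\ell)=(1-\kappa)\ell$, so \eqref{zy} follows from the first assertion.

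If that assertion fails, there is a sequence of examples with $\kappa\to0$, $D_\kappa(\Omega)\le W(L)$ and $\lambda:=\tilde\lambda_1<\Lambda(L)$. We suppress the index and discard initial terms freely. The positive constants $c,C$ are independent of the index, and $o(1)$ refers to this sequence. Let $u$ be an eigenfunction with $\int u^2d\mu=1$. It is non-zero almost everywhere by unique continuation, so we may decompose with $F=u$. Put $n_\alpha=\|u\|_{L^2(\mu_\alpha)}$. A prime denotes differentiation along the needles.

\smallskip\noindent\emph{Step 1: the comparison model.} By \eqref{avg}, $2b\le L$ and $\int(|s|-b)_+d\mu\le\kappa L$. Pass to a subsequence with $2b\to L_0$. The needles with $\int(|s|-b)_+d\mu_\alpha>\sqrt\kappa$ have total mass $o(1)$, so by Lemma \ref{small} they carry $o(1)$ of $\int u^2d\mu$. Applying Lemma \ref{compact} to the others in $\lambda\ge\int\lambda(\mu_\alpha)n_\alpha^2\,dq$ gives $\liminf\lambda\ge\Lambda(L_0)$. Therefore $L_0=L$ and $\lambda\to\Lambda(L)$.

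Define $\ell\to L$ by $Q_\ell(1-\kappa)=b$, and set
\[
\Lambda=\Lambda(\ell),\qquad \sigma=-\frac{\Lambda'(\ell)}{W'(\ell)},\qquad Y(\nu)=\int P_b\,d\nu-W(\ell),\qquad \gamma=\kappa^{1/4}.
\]
Then $c\le\sigma\le C$ and $Y\ge-C\kappa$. With $Y_\alpha=Y(\mu_\alpha)$, inequality \eqref{avg} gives
\begin{equation}\label{meanY}
\int Y_\alpha\,dq\le W(L)-W(\ell).
\end{equation}
Define $\ell_*\to L$ by $\Lambda(\ell_*)=\lambda$. Let $w$ be the odd increasing first eigenfunction of $\nu_{\ell_*}$, normalized in $L^2(\nu_{\ell_*})$ and continued by constants to a $C^{1,1}$ function on $\mathbb R$. The one-dimensional information we need is the following, which is proved in section \ref{sec:ode}.

\begin{proposition}\label{oneD}
For $\nu\in\cP$ with $V$ smooth and $Y(\nu)\le\kappa^{-1/3}$, put $Z=\min(Y(\nu),\gamma)$ and $\Sigma=\lambda(\nu)-\Lambda+\sigma Z$. There is a fixed $\eta>0$ such that the following hold uniformly in $\nu$.
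\begin{itemize}
\item[(i)] $\Sigma\ge0$, $|Z|\le\gamma$ and $Z^2\le o(1)\Sigma$.
\item[(ii)] If $\Sigma\le\eta$, the support of $\nu$ contains $[-\frac L4,\frac L4]$ in its interior, and there $V'(s)=as+\beta+O(\Sigma)$ with a constant $\beta=O(\sqrt\Sigma)$.
\item[(iii)] If $\Sigma\le\eta$ and $\phi\in H^1(\nu)$ has mean zero and $L^2$ norm $n$, then for one of $t=\pm n$,
\[
\|\phi-tw\|_{H^1(\nu)}^2\le C\int(\phi'^2-\lambda(\nu)\phi^2)\,d\nu+Cn^2\left(\Sigma+(\lambda-\Lambda)^2\right).
\]
\end{itemize}
\end{proposition}

\noindent\emph{Step 2: the deficit.} Let $\cL=\{\alpha:Y_\alpha>\kappa^{-1/3}\}$. Then $q(\cL)\to0$ by \eqref{meanY}. For $\alpha\notin\cL$ let $Z_\alpha,\Sigma_\alpha$ be as in the proposition, and put
\begin{align*}
e_\alpha&=\int\left(|\nabla u|^2-(\Lambda-\sigma Z_\alpha)u^2\right)d\mu_\alpha\\
&=\int(|\nabla u|^2-u'^2)\,d\mu_\alpha+\int(u'^2-\lambda(\mu_\alpha)u^2)\,d\mu_\alpha+\Sigma_\alpha n_\alpha^2 .
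\end{align*}
All three terms are nonnegative. For $\alpha\in\cL$ put $Z_\alpha=0$ and $e_\alpha=\int(|\nabla u|^2+u^2)\,d\mu_\alpha$. The total is
\begin{equation}\label{E}
E:=\int e_\alpha\,dq=\lambda-\Lambda+\sigma\int Z_\alpha n_\alpha^2\,dq+(\Lambda+1)\int_{\cL}n_\alpha^2\,dq .
\end{equation}
In particular $E\le C$. From (i), and then from \eqref{E} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Z}
\int Z_\alpha^2n_\alpha^2\,dq\le o(1)E,\qquad(\lambda-\Lambda)^2\le CE.
\end{equation}

Call $\alpha$ \emph{good} if $\alpha\notin\cL$ and $\Sigma_\alpha\le\eta$, and \emph{bad} otherwise. On a bad needle $e_\alpha\ge c\int(|\nabla u|^2+u^2)\,d\mu_\alpha$. Let $t_\alpha=\pm n_\alpha$ be given by (iii) on good needles, let $t_\alpha=0$ on bad ones, and set
\[
R=|u-t_\alpha w(s)|+|\nabla u-t_\alpha w'(s)\nabla s|.
\]
Then (iii) and \eqref{Z} give
\begin{equation}\label{R}
\int R^2d\mu+\int_{\rm good}\Sigma_\alpha n_\alpha^2\,dq+\int(n_\alpha-|t_\alpha|)^2dq\le CE.
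\end{equation}

\smallskip\noindent\emph{Step 3: a Bochner estimate.} Fix a smooth even $\theta\ge0$, supported in $(-\frac L4,\frac L4)$ and equal to $1$ near $0$. Put $\chi=\theta^2$, $p=w''/w'$ and $y=|\nabla u|$. Functions of one variable are evaluated at $s$. We claim that
\begin{equation}\label{B}
\mathcal B:=\int\chi\,|\nabla y-py\nabla s|^2d\mu\le CE.
\end{equation}
The Bochner formula gives $\frac12\Delta_fy^2\ge|\nabla y|^2+(a-\lambda)y^2$ almost everywhere. The outward derivative of $y^2$ is nonpositive, by convexity and the Neumann condition. Multiplying by $\chi$ and integrating, we obtain
\begin{equation}\label{B1}
\mathcal B\le\int\left((\lambda-a+p^2)\chi y^2-kyy'\right)d\mu,\qquad k=\chi'+2p\chi.
\end{equation}
Since $p'=asp-(\lambda-a)-p^2$, we have
\[
\Xi:=(\lambda-a+p^2)\chi+\tfrac12(k'-ask)=\frac{(\rho w'^2\chi')'}{2\rho w'^2}.
\]
This function is even and vanishes near $0$. Hence there is a smooth even $\zeta$, supported in $(-\frac L4,\frac L4)$, with $\zeta'=(w'/w)^2\chi'-2(w'/w)\Xi$. Testing the eigenvalue equation with $\zeta u$ gives
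\begin{equation}\label{B2}
0=\int\left(\zeta y^2+\zeta'uu'-\lambda\zeta u^2\right)d\mu .
\end{equation}
We add \eqref{B1} and \eqref{B2}, and estimate the contribution of each needle.

On a bad needle $R=|u|+y$. As $|k|\le C\theta$, the contribution is at most $\int(\frac12\chi(y'-py)^2+CR^2)\,d\mu_\alpha$.

On a good needle we integrate $kyy'$ by parts, and the contribution becomes
\begin{equation}\label{B3}
\int\left(\left(\Xi+\zeta-\tfrac12k(V'-as)\right)y^2+\zeta'uu'-\lambda\zeta u^2\right)d\mu_\alpha .
\end{equation}
Let $\cT$ be the symmetric form with $\cT(\phi,\phi)=\int((\Xi+\zeta)\phi'^2+\zeta'\phi\phi'-\lambda\zeta\phi^2)\rho\,ds$. Using the equation for $w$ tested with $\zeta\phi$, we find
\begin{align*}
2\cT(w,\phi)&=\int\left(2\Xi w'\phi'+\zeta'(w\phi'-w'\phi)\right)\rho\,ds\\
&=-\int\frac\phi w\left(2w(\rho w'\Xi)'+(\rho w^2\zeta')'\right)ds=0
\end{align*}
for every $\phi$, by the choice of $\zeta$. By (ii), the density of $\mu_\alpha$ on $[-\frac L4,\frac L4]$ is a bounded multiple of $\rho(1-\beta s+O(\Sigma_\alpha))$. Also $0\le y^2-u'^2\le R^2$. So \eqref{B3} is that multiple of $\cT(u,u)+\beta\cT_1(u,u)$, with an error $O(\Sigma_\alpha n_\alpha^2+\int R^2d\mu_\alpha)$. Here $\cT_1$ is a bounded form on $H^1(-\frac L4,\frac L4)$, and $\cT_1(w,w)=0$ because its integrand is odd. Now write $u=t_\alpha w+r$. Then $\cT(u,u)=\cT(r,r)$ and $\beta\cT_1(u,u)=\beta\cT_1(r,2t_\alpha w+r)$. Since $\beta=O(\sqrt{\Sigma_\alpha})$, the quantity \eqref{B3} is $O(\Sigma_\alpha n_\alpha^2+\int R^2d\mu_\alpha)$.

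Summing and using \eqref{R} gives $\mathcal B\le\frac12\mathcal B+CE$, which is \eqref{B}.

\smallskip\noindent\emph{Step 4: the amplitude.} The function $\mathcal N=(w^2+\chi w'^2)^{1/2}$ satisfies $c\le\mathcal N\le C$ and $|\mathcal N'|\le C$. Define the Lipschitz function
\[
\cA=\frac{(u^2+\chi y^2)^{1/2}}{\mathcal N}
\]
on $\Omega$. Take a point of the needle $\alpha$ where $y$ is differentiable and $u\ne0$. Set $X=(\pm u,\theta y)/\mathcal N$, with the sign of $t_\alpha$ held fixed, and $X_0=(w,\theta w')/\mathcal N$. As $|y-|t_\alpha|w'|\le R$, at this point
\[
\left|X-|t_\alpha|X_0\right|\le CR,\qquad\left|\nabla X-|t_\alpha|X_0'\otimes\nabla s\right|\le CR+C\theta|\nabla y-py\nabla s|.
\]
We have $\cA=|X|$, $|X_0|=1$, $X_0\cdot X_0'=0$ and $|t_\alpha|\,|X/|X|-X_0|\le CR$. It follows that
\[
\left|\cA-|t_\alpha|\right|+|\nabla\cA|\le CR+C\theta|\nabla y-py\nabla s|.
\]
By \eqref{R} and \eqref{B}, $\int((\cA-n_\alpha)^2+|\nabla\cA|^2)\,d\mu\le CE$. Since $\lambda\ge c$, the Poincar\'e inequality puts $\cA$ within $C\sqrt E$ of a nonnegative constant in $L^2$. That constant is $1+O(\sqrt E)$, because $\int n_\alpha^2\,dq=1$. Thus
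\begin{equation}\label{amp}
\int(n_\alpha-1)^2dq+\int\left((\cA-1)^2+|\nabla\cA|^2\right)d\mu\le CE.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.} Write $n_\alpha^2-1=2n_\alpha(n_\alpha-1)-(n_\alpha-1)^2$. From \eqref{Z}, \eqref{amp} and $|Z_\alpha|\le\gamma$ we get
\[
\left|\int Z_\alpha(n_\alpha^2-1)\,dq\right|+\int Z_\alpha^2\,dq\le o(1)E.
\]
Next, $q(\cL)\le2\int_\cL(n_\alpha^2+(n_\alpha-1)^2)\,dq\le CE$. As $|u|\le C\cA$, Lemma \ref{small} applied to $\cA-1$ gives $\int_\cL n_\alpha^2\,dq\le Cq(\cL)+o(1)E$. Substituting in \eqref{E}, we find a constant $C_1$ such that
\[
\lambda\ge\Lambda-\sigma\xi+\tfrac12E,\qquad\xi=\int Z_\alpha\,dq+C_1q(\cL).
\]
Moreover $\xi\to0$ and $\xi^2\le o(1)E$. Since $Y_\alpha>C_1$ on $\cL$, inequality \eqref{meanY} gives $W(\ell)+\xi\le W(L)$. Near $L$ the function $\ell\mapsto\Lambda(\ell)$, regarded as a function of $W(\ell)$, is decreasing with bounded second derivative. Its slope at $W(\ell)$ is $-\sigma$. Therefore
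\[
\Lambda(L)\le\Lambda-\sigma\xi+C\xi^2\le\lambda,
\]
which is a contradiction.
\end{proof}

\section{Optimality of the estimate}\label{sec:sharp}

Let $\nu\in\cP$ have a potential $V$ which is smooth up to the endpoints. Let $\Omega$ be the product of its support with a round sphere $\mathbb S^m_r$ of radius $r$, and take $f=V(s)$. Condition \eqref{be} holds when $m-1\ge ar^2$. The average of a $1$-Lipschitz function $\phi$ over the spheres is $1$-Lipschitz on the interval. By the Poincar\'e inequality on the spheres it differs from $\phi$ by at most $r/\sqrt m$ in $L^2$. Hence
\begin{equation}\label{product}
D_\kappa(\Omega)\le D_\kappa(\nu)+\frac{2r}{\sqrt{\kappa m}},\qquad\tilde\lambda_1=\min\left(\lambda(\nu),\frac m{r^2}\right).
\end{equation}

Take $\nu=\nu_\ell$ with $\ell<L$. Since $h_\ell(v)$ is strictly increasing in $\ell$, we have $D_\kappa(\nu_\ell)<D_\kappa(\nu_L)$. For small $r$ the hypothesis of Theorem \ref{main} therefore holds, and $\tilde\lambda_1=\bar\lambda_{a,\ell}$. Letting $\ell\to L$ shows that the theorem is sharp for each $\kappa\le\kappa_0$ in every dimension at least three, and also in dimension two if $a=0$.

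Now take instead $r=m^{1/4}$ and let $m\to\infty$. Again the hypothesis eventually holds for any $L>\ell$, so Theorem \ref{main} gives the value $\tilde\lambda_1=\bar\lambda_{a,\ell}$ in the limit. The diameter tends to infinity, so the bound $\bar\lambda_{a,D}$ tends to $a$, which is zero in the Zhong-Yang case.

\begin{remark}
For $a<0$ no positive lower bound depends only on $a$, $\kappa$ and an upper bound for $D_\kappa$. Let $a=-1$ and $V=Ts-s^2/2$ on $[0,3T/2]$. As $V\ge Ts/4$, we have $D_\kappa(\nu)\to0$ as $T\to\infty$. A test function rising from $0$ to $1$ on $[T,T+1]$ shows that $\lambda(\nu)\to0$. Now apply \eqref{product} with $r$ small.
\end{remark}

\section{Explicit lower bounds}\label{sec:explicit}

The constant $\kappa_0$ comes from a compactness argument and is not explicit. Here we give an explicit bound for every $\kappa$. Let
\[
H(\kappa)=-\kappa\log\kappa-(1-\kappa)\log(1-\kappa),\qquad\Theta=\min\left(4(1-\kappa),\frac{H(\kappa)}\kappa\right).
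\]
One checks that $\Theta=H(\kappa)/\kappa$ for $\frac1{16}\le\kappa\le\frac12$.

\begin{theorem}\label{explicit}
If $\Omega$ satisfies \eqref{be} with $a=0$, then $\tilde\lambda_1\ge\Theta^2/(4D_\kappa(\Omega)^2)$ for all $0<\kappa\le\frac12$. The constant is sharp for $\kappa\ge\frac1{16}$.
\end{theorem}

For $\kappa=\frac12$ this says that some $1$-Lipschitz function has mean deviation from its median at least $\frac12\tilde\lambda_1^{-1/2}\log2$. This is the sharp constant in the first-moment inequality of \cite{M1}. The theorem follows from an isoperimetric inequality, which we reduce to one dimension in the manner of Klartag's proof \cite{K} of Milman's theorem.

\begin{proposition}\label{iso}
If \eqref{be} holds with $a=0$ and $\mu(A)=v\in(0,1)$, the Minkowski boundary measure of $A$ satisfies
\[
D_\kappa(\Omega)\,\mu^+(A)\ge J(v):=\max\left(\Theta\,v(1-v),\ \bar v\log\frac1{2\max(\bar v,\kappa)}\right).
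\]
\end{proposition}

\begin{proof}
Decompose with $F=1_A-v$, so that $\mu_\alpha(A)=v$. Fatou's lemma gives $\mu^+(A)\ge\int\mu_\alpha^+(A)\,dq$. Half-lines are isoperimetric for log-concave measures on the line \cite{B}, so $\mu_\alpha^+(A)\ge\min(I_\alpha(v),I_\alpha(1-v))$. By \eqref{avg} and Jensen's inequality it suffices to prove $I(v)D_\kappa(\nu)\ge J(v)$ for $\nu\in\cP$. By reflection we may assume $v\le\frac12$. The logarithmic bound follows from \eqref{D1}, because $h(t)\ge vh(v)/t$ for $t\ge v$.

For the other bound, $I$ lies below its tangent line at $v$. This line is a positive multiple of
\[
l_k(t)=\frac{1+k(2t-1)}{2(1+\sqrt{1-k^2})}
\]
for some $|k|\le1$, and $l_k(t)\ge t(1-t)$. Hence $I(v)D_\kappa(\nu)\ge v(1-v)G(k)$, where $G(k)=\int_0^1\omega/l_k\,dt$ is even in $k$. We have $G(0)=4(1-\kappa)$ and $G(1)=H(\kappa)/\kappa$, and it remains to prove $G(k)\ge\Theta$ for $0<k<1$. With $z=|2t-1|$,
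\[
\frac{G(k)-\Theta}{2(1+\sqrt{1-k^2})}=\int_0^1\frac{N(z)\,dz}{1-k^2z^2},\qquad N(z)=\min\left(1,\frac{1-z}{2\kappa}\right)-\frac\Theta\pi\sqrt{1-z^2}.
\]
This integral is nonnegative for $k=0$ and $k=1$. Since $N/\sqrt{1-z^2}$ first increases and then decreases, $N\ge0$ on an interval $[z_1,z_2]$ and $N\le0$ outside it. Partial fractions give
\[
\frac{(z^2-z_1^2)(z_2^2-z^2)}{(1-z^2)(1-k^2z^2)}=-\frac1{k^2}-\frac{c_1}{1-z^2}+\frac{c_2}{1-k^2z^2},\qquad c_1\ge0,\quad c_2>0.
\]
The left side times $N$ is nonnegative. Integrating gives $\int_0^1N/(1-k^2z^2)\,dz\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $u^*$ be the increasing rearrangement on $(0,1)$ of a first eigenfunction $u$. As in \cite{BBG}, the coarea formula and Proposition \ref{iso} give
\[
\int|\nabla u|^2d\mu\ge\frac{\Theta^2}{D_\kappa(\Omega)^2}\int_0^1v^2(1-v)^2\left(\frac{du^*}{dv}\right)^2dv.
\]
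The function $\psi=(2v-1)/\sqrt{v(1-v)}$ solves $(v^2(1-v)^2\psi')'=-\psi/4$ and vanishes only at $\frac12$. Picone's identity on each half of the interval bounds the last integral below by $\frac14\int(u^*-u^*(\frac12))^2dv\ge\frac14\int u^2d\mu$.

For sharpness take $V=s$ on $[0,T]$. Then $\lambda(\nu)=\frac14+\pi^2/T^2$, and $D_\kappa(\nu)\to H(\kappa)/\kappa$ as $T\to\infty$. Now use \eqref{product}.
\end{proof}

The logarithmic part of Proposition \ref{iso} gives the lemma used in section 1.

\begin{lemma}\label{small}
Suppose \eqref{be} holds with $a\ge0$. If $\mu(A)\le\delta$ and $\kappa\le\delta<\frac14$, then for $z\in H^1(\Omega)$
\[
\int_Az^2d\mu\le2\sqrt\delta\int z^2d\mu+\frac{8D_\kappa(\Omega)^2}{\log^2(2\sqrt\delta)}\int|\nabla z|^2d\mu.
\]
\end{lemma}

\begin{proof}
Let $t=\delta^{-1/4}\|z\|_2$, so that $\mu(|z|>t)\le\sqrt\delta$. Sets $A'$ of measure at most $\sqrt\delta$ satisfy $D_\kappa(\Omega)\mu^+(A')\ge|\log(2\sqrt\delta)|\,\mu(A')$. Apply Cheeger's argument to $(|z|-t)_+$, and use $z^2\le2t^2+2(|z|-t)_+^2$.
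\end{proof}

Theorem \ref{main} also shows that the diameter bound of \cite{AN} for solitons is realized by sets of definite measure.

\begin{corollary}
There is an absolute constant $\kappa>0$ such that every nontrivial compact gradient shrinking soliton ${\rm Rc}_{ij}+f_{ij}=ag_{ij}$ satisfies $D_\kappa(M)>\pi\sqrt{2/(3a)}$.
\end{corollary}

\begin{proof}
On such a soliton $2a$ is an eigenvalue \cite{FS}. By \eqref{osc} below, $\bar\lambda_{a,L}>\frac a2+\frac{\pi^2}{L^2}$. So $\bar\lambda_{a,L}>2a$ for some $L>\pi\sqrt{2/(3a)}$. Theorem \ref{main} then forces $D_\kappa(M)>D_\kappa(\nu_L)$ for small $\kappa$, and $D_\kappa(\nu_L)\to L$.
\end{proof}

For $a=0$ we have thus shown that the infimum of $\sqrt{\tilde\lambda_1}\,D_\kappa(\Omega)$ is $\pi(1-\kappa)$ for $\kappa\le\kappa_0$, and $H(\kappa)/(2\kappa)$ for $\kappa\ge\frac1{16}$. We expect it to be the smaller of these two numbers for every $\kappa$. For $\kappa_0<\kappa<\frac1{16}$ we have proved this only up to a factor $\pi/2$.

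\section{One-dimensional measures near the model}\label{sec:ode}

It remains to prove the one-dimensional results used in section 1. If $\phi$ is a Neumann eigenfunction of $\nu\in\cP$ with eigenvalue $\lambda\ne0$, then $U(v)=\int_0^v\phi(Q)$ solves $U''=-\lambda h^2U$ and vanishes at $0$ and $1$. So the reciprocals of the non-zero eigenvalues are the eigenvalues of the form $\int h^2U^2$ on $H^1_0(0,1)$, with norm $\|U'\|_2$. We have Hardy's inequality $\int U^2/\bar v^2\le4\int U'^2$. Also $\bar vh\to0$ at both ends, by monotonicity and $\int h<\infty$. Hence the form is compact, and its eigenvalues depend continuously on $\bar vh$ in the uniform norm.

Let $\nu_{\ell,\beta}$ have density proportional to $\E^{-as^2/2-\beta s}$ on $[-\frac\ell2,\frac\ell2]$. Passing from $\phi$ to $\phi'\E^{-V/2}$ shows that $\lambda(\nu_{\ell,\beta})$ is the first Dirichlet eigenvalue of
\begin{equation}\label{osc}
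-\frac{d^2}{ds^2}+\frac14(as+\beta)^2+\frac a2 .
\end{equation}
In particular $\Lambda(\ell)$ is smooth, $\Lambda'(\ell)<0$ and $\Lambda(\ell)>a$. Put $K=2\Lambda(\ell)-a>a$. We claim that
\begin{equation}\label{tilt}
\lambda(\nu_{\ell,\beta})\ge\Lambda(\ell)+\frac{\beta^2}4\left(1-\frac{a^2}{K^2}\right).
\end{equation}
Let $\Psi$ be the normalized ground state for $\beta=0$. Then $\varphi=-\Psi'/\Psi$ is odd and satisfies $\varphi'=\varphi^2-a^2s^2/4+K/2$. Hence $\varphi\ge as/2$ for $s\ge0$, and $\varphi'\ge K/2$. The even probability measure $m=\Psi^2ds$ therefore satisfies ${\rm Ent}_m(\psi^2)\le\frac2K\int\psi'^2dm$ and $\log\int\E^{ts}dm\le t^2/(2K)$, by the Bakry-Emery criterion and Herbst's argument \cite[Chapter 5]{BGL}. For $\int\psi^2dm=1$ the entropy inequality with $t=-a\beta/K$ gives
\[
\int\left(\psi'^2+\tfrac{a\beta}2s\psi^2\right)dm\ge-\frac{a^2\beta^2}{4K^2}.
\]
The Rayleigh quotient of $\psi\Psi$ for \eqref{osc} is the left side plus $\Lambda(\ell)+\beta^2/4$. This proves \eqref{tilt}.

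\begin{lemma}\label{compact}
Let $\nu_j\in\cP$, $2b_j\to L_0\ge0$ and $\int(|s|-b_j)_+d\nu_j\to0$. Then $\liminf\lambda(\nu_j)\ge\Lambda(L_0)$, where $\Lambda(0)=\infty$. If $L_0>0$ and $\lambda(\nu_j)\to\Lambda(L_0)$, then $Q_j\to Q_{L_0}$ locally uniformly and $\sup\bar v|h_j-h_{L_0}|\to0$.
\end{lemma}

\begin{proof}
We pass to subsequences. By concavity $\bar vh_j\le1/\sup I_j$, so $\lambda(\nu_j)\to\infty$ if $\sup I_j\to\infty$. Otherwise $I_j$ and $Q_j$ converge locally uniformly to the data of some $\nu\in\cP$ supported in $[-\frac{L_0}2,\frac{L_0}2]$. The monotonicity of $\bar vh_j$ near the ends gives $\sup\bar v|h_j-h|\to0$, so $\lambda(\nu_j)\to\lambda(\nu)$. We must show that $\lambda(\nu)\ge\Lambda(L_0)$, with equality only for $\nu_{L_0}$.

We compare with a tangent model, as in \cite{Kr,BQ}. Let $\phi$ be the increasing first eigenfunction of $\nu$, and $s_0$ its zero. Choose $V_1$ with $V_1''=a$ and $(s-s_0)(V'-V_1')\ge0$. Let $\nu_1$ be the corresponding probability measure on the support of $\nu$. On each side of $s_0$ let $\lambda_\pm$ and $\psi_\pm$ be the first eigenvalue and increasing eigenfunction for $\nu_1$, with the Dirichlet condition at $s_0$ and the Neumann condition at the other end. Integration by parts over that side gives
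\[
(\lambda(\nu)-\lambda_\pm)\int\phi\psi_\pm\,d\nu=\int\phi\,(V'-V_1')\psi_\pm'\,d\nu\ge0.
\]
Testing with a mean-zero combination of $\psi_\pm$ bounds $\lambda(\nu_1)$ by a convex combination of $\lambda_\pm$ with positive weights. Thus $\lambda(\nu)\ge\lambda(\nu_1)$, with equality only if $\nu=\nu_1$. As $\nu_1$ is a translate of some $\nu_{\ell,\beta}$ with $\ell\le L_0$, the result follows from \eqref{tilt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneD}]
The bound $|Z|\le\gamma$ follows from $Y\ge-C\kappa$. Take any sequence of measures $\nu$ as in the proposition. Since
\begin{equation}\label{tail}
\int(|s|-b)_+d\nu\le C\kappa^{2/3},
\end{equation}
Lemma \ref{compact} gives $\liminf\Sigma\ge0$. Assertion (i) is clear along a subsequence on which $\Sigma$ is bounded away from zero. It therefore suffices to prove (i)--(iii) along sequences with $\Sigma\to0$, since a failure of the uniform statement would produce such a sequence violating one of them. Along such a sequence $\nu\to\nu_L$ in the sense of Lemma \ref{compact}. By concavity $I\to1/h_L$ in $C^1_{\rm loc}(0,1)$.

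\smallskip\noindent\emph{Straightening the tails.} Fix a small $\varepsilon>0$, such that $Q_L(1-\varepsilon)>L/4$. Let $\tilde I=I$ on $[\varepsilon,1-\varepsilon]$, and continue it as a $C^1$ solution of $\tilde I''=-a/\tilde I$. Then $\tilde I\to1/h_L$ in $C^1[0,1]$. On the two end intervals $(\tilde I-I)''\ge a(\tilde I-I)/(I\tilde I)$ with zero Cauchy data, so $\tilde h:=1/\tilde I\le h$. Let $\tilde\nu$ be the corresponding measure, with $\tilde Q=Q$ on $[\varepsilon,1-\varepsilon]$. Its support has some length $\tilde\ell$ and midpoint $s_0$, and up to a constant
\[
\tilde V(s_0+s)=\tfrac a2s^2+\beta s+\psi(s),\qquad\psi(0)=\psi'(0)=0.
\]
Here $\psi''\ge0$ is supported at a fixed distance from the endpoints, and has total mass $\tau$. The numbers $s_0,\beta,\tau$ and $\tilde\ell-\ell$ all tend to zero. Put
\[
T=\int_0^1\omega(h-\tilde h)\,dv=D_\kappa(\nu)-D_\kappa(\tilde\nu)\ge0.
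\]

For $\bar v\le\varepsilon$ we have $\bar vh\le C\varepsilon$. The normalized top eigenvector $\tilde U$ of the form $\int\tilde h^2U^2$ satisfies $|\tilde U|\le C\bar v$. Since $\bar v\le\omega$,
\[
\int(h^2-\tilde h^2)\tilde U^2+\int\bar v^2(h-\tilde h)^2\le C\varepsilon T.
\]
Write a unit vector as $U=x\tilde U+U_1$ with $U_1\perp\tilde U$. The gap below the top eigenvalue and Hardy's inequality give
\[
\int h^2U^2\le\frac1{\lambda(\tilde\nu)}-c\|U_1'\|_2^2+C\varepsilon T+C\varepsilon^2\|U_1'\|_2^2 .
\]
These constants do not depend on $\varepsilon$. We can therefore fix $\varepsilon$ so that
\begin{equation}\label{straight}
\lambda(\nu)\ge\lambda(\tilde\nu)-\tfrac12\sigma T.
\end{equation}

\smallskip\noindent\emph{The straightened measure.} The simple eigenvalue $\lambda(\tilde\nu)$ depends smoothly on the potential in the uniform norm. Let $\tilde w$ be the normalized first eigenfunction of $\nu_{\tilde\ell}$. The derivative at $\nu_{\tilde\ell}$ in the direction $\psi$ is
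\[
-\int\psi\left(\tilde w'^2-\Lambda(\tilde\ell)\tilde w^2\right)d\nu_{\tilde\ell}=\int\psi''(s)\left(\int_s^{\tilde\ell/2}\tilde w\tilde w'\,d\nu_{\tilde\ell}\right)ds\ge c\tau,
\]
because the inner integral is positive in the open interval. With \eqref{tilt} this gives
\begin{equation}\label{gain}
\lambda(\tilde\nu)\ge\lambda(\nu_{\tilde\ell,\beta})+c\tau-C\tau(\tau+|\beta|)\ge\Lambda(\tilde\ell)+c(\tau+\beta^2).
\end{equation}
The function $h_{\ell,\beta}$ belonging to $\nu_{\ell,\beta}$ is smooth in all its variables, and $h_{\ell,-\beta}(v)=h_{\ell,\beta}(1-v)$. Moreover $\tilde h=h_{\tilde\ell,\beta}+O(\tau)$. As $1-\omega$ is symmetric with integral $\kappa$, the term linear in $\beta$ cancels in
\[
D_\kappa(\tilde\nu)=\tilde\ell-\int(1-\omega)\tilde h\,dv=W(\tilde\ell)+O(\kappa(\tau+\beta^2)).
\]
Setting $M=\int P_b\,d\nu-D_\kappa(\nu)\ge0$, we obtain
\begin{equation}\label{Y}
Y=W(\tilde\ell)-W(\ell)+M+T+O(\kappa(\tau+\beta^2)).
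\end{equation}

\smallskip\noindent\emph{The position of the quantiles.} Let $x=|Q(1-\kappa)-b|+|Q(\kappa)+b|$ and $\delta=\sup_{\bar v\le2\kappa}\bar vh$, so that $\delta\to0$. The right tail contributes $\kappa^{-1}\int_b^{Q(1-\kappa)}(\nu(s>t)-\kappa)\,dt$ to $M$. While $0<\nu(s>t)\le2\kappa$, its logarithm decreases at rate at least $1/\delta$. Hence
\[
\left|\kappa^{-1}\nu(s>t)-1\right|\ge\tfrac12\min\left(|t-Q(1-\kappa)|/\delta,\,1\right).
\]
The left tail is similar, and so $M\ge c\min(x^2/\delta,x)$. On the other hand
\[
Q(1-\kappa)=s_0+Q_{\tilde\ell}(1-\kappa)+O(T+\kappa|\beta|+\kappa\tau),
\]
and likewise for $Q(\kappa)$. Therefore $|s_0|+|\tilde\ell-\ell|\le C(x+T+\kappa|\beta|+\kappa\tau)$. Since the left side also tends to zero, we conclude that
\begin{equation}\label{pos}
s_0^2+(\tilde\ell-\ell)^2\le o(1)S,\qquad S:=M+T+\tau+\beta^2 .
\end{equation}
By Taylor's formula, $\Lambda(\tilde\ell)\ge\Lambda-\sigma(W(\tilde\ell)-W(\ell))-C(\tilde\ell-\ell)^2$. Combining this with \eqref{straight}--\eqref{pos} gives
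\begin{equation}\label{local}
\lambda(\nu)-\Lambda+\sigma Y\ge cS,\qquad|Y|\le CS+o(1)\sqrt S,\qquad N^2\le CS,
\end{equation}
where
\[
N^2=\tau+\beta^2+s_0^2+(\tilde\ell-\ell)^2+\int\bar v^2(h-\tilde h)^2dv.
\]
Note that $N$ does not involve $\kappa$. The derivation of \eqref{local} used only $\nu\to\nu_L$, $\ell\to L$, $\kappa\to0$ and $b=Q_\ell(1-\kappa)$.

\smallskip\noindent\emph{Proof of} (i) \emph{and} (ii). If $Y\le\gamma$, then $\Sigma\ge cS$. So $S\to0$, and \eqref{local} gives $Z^2\le o(1)\Sigma$ and $N^2\le C\Sigma$.

If $Y>\gamma$, we apply \eqref{local} with $\kappa'=\kappa^{1/3}$ and $b'=Q_\ell(1-\kappa')$ in place of $\kappa$ and $b$. As $0\le b-b'\le C\kappa'$,
\[
(|s|-b')_+\le C\kappa'1_{\{b'<|s|\le b+\kappa'\}}+C(|s|-b)_+ .
\]
The density of $\nu$ is bounded, so by \eqref{tail} the new value of $Y$ is at most $C\kappa^{1/3}$. Thus $\lambda(\nu)-\Lambda\ge cN^2-C\kappa^{1/3}$. Since $\kappa^{1/3}=o(\gamma)$, we get $\Sigma\ge c(N^2+\gamma)$. Again $Z^2\le o(1)\Sigma$ and $N^2\le C\Sigma$.

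This proves (i). On $[-\frac L4,\frac L4]$ we have $V'(s)=\tilde V'(s)=as+(\beta-as_0)+O(\tau)$, which proves (ii).

\smallskip\noindent\emph{Proof of} (iii). Let $Q_*,h_*$ belong to $\nu_{\ell_*}$, and put $\delta_*=\sqrt\Sigma+|\lambda-\Lambda|$. Then $N$, $|\ell_*-\ell|$ and $|\lambda(\nu)-\lambda|$ are all $O(\delta_*)$. So are $\|\bar v(h-h_*)\|_2$ and $Q(\frac12)$, and by Hardy's inequality so is $\|Q-Q_*\|_2$. For $z\in H^1(\nu)$ we subtract the weak equation for $w$, written in the variable $v$ and tested with $z(Q)$. This gives
\[
\int(w'z'-\lambda wz)\,d\nu=\int_0^1\left[\left(w'(Q)-w'(Q_*)\frac h{h_*}\right)z'(Q)-\lambda\left(w(Q)-w(Q_*)\right)z(Q)\right]dv.
\]
Since $w$ and $w'$ are Lipschitz and $w'(Q_*)\le C\bar v$, the right side is $O(\delta_*)\|z\|_{H^1(\nu)}$. The same bound holds with $\lambda(\nu)$ in place of $\lambda$ on the left. Also $\|w\|_{L^2(\nu)}=1+O(\delta_*)$.

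The spectrum of $\nu$ converges to that of $\nu_L$, so the other eigenvalues stay a fixed distance from $\lambda(\nu)$. It follows that $\|w-w_\nu\|_{H^1(\nu)}\le C\delta_*$ for a normalized first eigenfunction $w_\nu$ of $\nu$. The same gap gives $\|\phi-tw_\nu\|^2_{H^1(\nu)}\le C\int(\phi'^2-\lambda(\nu)\phi^2)\,d\nu$ for one of $t=\pm n$. These two estimates prove (iii).
\end{proof}

\end{document}
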